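\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,booktabs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\ah{\widehat\alpha}
\newcommand\rh{\widehat\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Waldschmidt constants for all complex reflection groups]{Waldschmidt constants and extremal invariants for all finite complex reflection groups}
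\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Waldschmidt constant of the point configuration dual to the reflection arrangement of every finite complex reflection group.
For the five exceptional groups of rank greater than four, $G_{33}$, $G_{34}$, $W(E_6)$, $W(E_7)$ and $W(E_8)$, the values are $2$, $7/3$, $5/3$, $5/3$ and $11/6$.
The constant of $G_{34}$ is attained by a basic invariant of degree $42$.
That of $W(E_8)$ is attained by an invariant of degree $44$, the discriminant of a cubic occurring in the semiuniversal deformation of the $E_8$ singularity.
As an application we obtain the asymptotic resurgences of the five ideals, and the exact resurgences for $G_{34}$ and $W(E_8)$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite set $Z\subset\P^N$ over $\C$ and a non-zero form $F$, let $\mult_ZF$ be the least order of vanishing of $F$ at a point of $Z$.
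The \emph{Waldschmidt constant} of $Z$ is
$$
\ah(Z)=\inf\left\{\frac{\deg F}{\mult_ZF}\;:\;\mult_ZF>0\right\}=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m}.
$$
Here $I^{(m)}$ is the $m$-th symbolic power of the ideal of $Z$, and $\alpha$ denotes the initial degree.

Let $G\subset\GL(V)$ be a finite complex reflection group, unitary for a Hermitian form $\langle\,,\rangle$.
A \emph{root} is a non-zero vector normal to a reflecting hyperplane.
The roots define a finite set $Z_G\subset\P(V)$ which, up to complex conjugation, is the configuration dual to the reflection arrangement.
We use the Shephard--Todd numbering and abbreviate $Z_{G_k}$ to $Z_k$.
For the classification, the degrees and the parabolic subgroups of these groups we refer to \cite{LT}.

Waldschmidt constants of the singular loci of reflection arrangements in the plane were studied in \cite{DHNSST,BDHHSS,Calvo}.
In $\P^3$, Calvo, Huizenga and Szemberg \cite{CHS} computed $\ah(Z_G)$ for the types $D_4$, $B_4$, $F_4$ and $H_4$.
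Hanumanthu, Huizenga, Kettinger, Merta, Szemberg and Szpond \cite{HHKMSS} added $G_{29}$, $G_{31}$ and $G_{32}$, and so settled the exceptional groups of rank four.
The purpose of this paper is to compute $\ah(Z_G)$ with no restriction on $G$.

The main cases are the five exceptional groups of rank at least five.
Two of them are not real.
The set $Z_{33}$ consists of the $45$ nodes of the Burkhardt quartic, and it is a hyperplane section of the $126$-point configuration $Z_{34}$ of the Mitchell group.

\begin{theoremA}
The configurations $Z_{33}\subset\P^4$ and $Z_{34}\subset\P^5$ satisfy
$$
\ah(Z_{33})=2,\qquad \ah(Z_{34})=\frac73.
$$
\end{theoremA}

For $G_{34}$, restriction along a flag of linear subspaces gives only the bound $\ah\geq9/4$.
This suffices, however, to construct basic invariants with orders $0,4,6,10,12,18$ at the roots.
A Jacobian criterion then determines the order of every invariant.

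The other three groups are the Weyl groups $G_{35}=W(E_6)$, $G_{36}=W(E_7)$ and $G_{37}=W(E_8)$.

\begin{theoremB}
The root configurations of types $E_6$, $E_7$ and $E_8$ satisfy
$$
\ah(Z_{35})=\ah(Z_{36})=\frac53,\qquad \ah(Z_{37})=\frac{11}6.
$$
\end{theoremB}

The basic invariants of $W(E_8)$ are the coefficients of a cubic $P$ and a quintic $Q$ in the family of surfaces $z^2=x^3+P(t)x+Q(t)$.
By translating $t$ we can move the barycentre of the zeros of either polynomial to the origin.
Centring $Q$ displays the degree of an invariant, and we show that centring $P$ displays its order at a root.
The representation theory of $\mathfrak{sl}_2$ compares the two numbers and shows that the discriminant of $P$, of degree $44$ and order $24$, is extremal.
A similar passage from two normalizations of a Weierstrass equation to covariants of binary forms was used by Sakai \cite{Sakai} to describe the Weyl invariant Jacobi forms of type $E_8$.

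The remaining groups require only short arguments, and we arrive at the complete answer.
Put $\beta(Z)=\ah(Z)/(\ah(Z)-1)$ if $Z$ spans its ambient space, with the convention $\beta(\P^0)=1$.

\begin{theoremC}
Let $G\subset\GL(V)$ be a non-trivial finite complex reflection group.
\begin{enumerate}
\item If $G$ is irreducible of rank $n\geq2$, then $\ah(Z_G)$ is given by Table~\ref{tab:all}.
\item If $V^G=0$ and $\Gamma_1,\ldots,\Gamma_k$ are the irreducible factors of $G$, then $\beta(Z_G)=\sum_i\beta(Z_{\Gamma_i})$.
\item If $V^G\neq0$, then $\ah(Z_G)=1$.
\end{enumerate}
In particular, all these Waldschmidt constants are rational when $\dim V\geq2$.
\end{theoremC}

\begin{table}[ht]
\centering
\caption{The irreducible groups. In the row $G(r,q,n)$ we assume $r\geq2$, $n\geq3$ and $(r,n)\neq(2,3)$. Recall that $G(2,2,3)=W(A_3)$.}
\label{tab:all}
\begin{tabular}{lcl@{\qquad\quad}lcl}
\toprule
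Group & $\ah(Z_G)$ & Proof & Group & $\ah(Z_G)$ & Proof\\
\midrule
rank two & $|Z_G|$ & immediate & $G_{28}=W(F_4)$ & $8/3$ & \cite{CHS}\\
$W(A_n)$ & $(n+1)/(n-1)$ & Prop.~\ref{prop:series} & $G_{29}$ & $3$ & \cite{HHKMSS}\\
$G(r,q,n)$ & $n/(n-2)$ & Prop.~\ref{prop:series} & $G_{30}=W(H_4)$ & $18/5$ & \cite{CHS}\\
$W(B_3)$ & $5/2$ & Prop.~\ref{prop:rank3} & $G_{31}$ & $36/11$ & \cite{HHKMSS}\\
$G_{23}=W(H_3)$ & $3$ & Prop.~\ref{prop:rank3} & $G_{32}$ & $10/3$ & \cite{HHKMSS}\\
$G_{24}$ & $9/2$ & Prop.~\ref{prop:rank3} & $G_{33}$ & $2$ & Theorem A\\
$G_{25}$ & $3$ & Prop.~\ref{prop:rank3} & $G_{34}$ & $7/3$ & Theorem A\\
$G_{26}$ & $9/2$ & Prop.~\ref{prop:rank3} & $G_{35}=W(E_6)$ & $5/3$ & Theorem B\\
$G_{27}$ & $6$ & Prop.~\ref{prop:rank3} & $G_{36}=W(E_7)$ & $5/3$ & Theorem B\\
&&& $G_{37}=W(E_8)$ & $11/6$ & Theorem B\\
\bottomrule
\end{tabular}
\end{table}

The five entries $G_{28},\ldots,G_{32}$ are quoted, and they are not used in our proofs.
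Some other entries are also known: the types $A_n$ and $H_3$ give star configurations \cite{BH}, the set $Z_{25}$ is the dual Hesse configuration \cite{DHNSST}, and $D_4$ and $B_4$ appear in \cite{CHS}.
The planar cases use established methods and are included for completeness.
None of our arguments requires a computer.
Section~\ref{sec:resurgence} applies Theorems A and B to the containment problem.

\section{Restriction to hyperplanes and initial forms}

Waldschmidt constants and multiplicities for subsets of a linear subspace are always computed inside that subspace.
If a finite group $\Gamma$ preserves $Z$, the norm $\prod_{g\in\Gamma}g\cdot F$ has degree $|\Gamma|\deg F$ and multiplicity at least $|\Gamma|\mult_ZF$ on $Z$.
Hence lower bounds need only be checked on invariant forms, as in \cite{CHS,HHKMSS}.

\subsection{A restriction lemma}
The following statement is a weighted version of the descent argument of those two papers.

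\begin{lemma}\label{lem:restriction}
Let $\Gamma\subset\GL(V)$ be finite, let $H\subset\P(V)$ be a hyperplane, and let $X_1,\ldots,X_k$ be $\Gamma$-orbits of points, each meeting $H$.
Put $\theta_i=|X_i\cap H|/|X_i|$, and let $\lambda_i\geq0$ satisfy $\sum\lambda_i\theta_i\leq1$.
If $\deg F\geq\sum\lambda_i\mult_{X_i\cap H}F$ for all non-zero forms on $H$, then $\deg F\geq\sum\lambda_i\mult_{X_i}F$ for all non-zero forms on $\P(V)$.
In particular, for one orbit $Z$,
\begin{equation}\label{eq:restriction}
\ah(Z)\geq\min\left\{\ah(Z\cap H),\ \frac{|Z|}{|Z\cap H|}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
By double counting, $\theta_i$ is also the proportion of the translates of $H$ which pass through a given point of $X_i$.
So the product $\Phi$ of the equations of these translates has order $\theta_i\deg\Phi$ on $X_i$, and it satisfies the required inequality.

We may assume that $F$ is invariant.
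Then $F=\Phi^cF'$ with $F'|_H\neq0$, and restriction to $H$ shows that $F'$ satisfies the inequality too.
The orders of $\Phi$ and $F'$ are constant on each orbit, so the inequalities add.
\end{proof}

\subsection{A Jacobian criterion}
Let $G$ be a reflection group of rank $n=\dim V$ acting transitively on $Z_G$, and fix a root $p$.
By Steinberg's theorem, the stabilizer $G_p$ of the vector $p$ is generated by reflections. We let it act on $p^\perp$.
Write vectors as $xp+y$ with $y\in p^\perp$.
An invariant form $F$ of degree $d$ and order $m=\ord F$ at $[p]$ has an expansion
$$
F=x^{d-m}\ini(F)(y)+(\text{terms of degree greater than $m$ in $y$}),
$$
and its \emph{initial form} $\ini(F)$ is $G_p$-invariant.
This constraint is a basic tool in \cite{BDHHSS,CHS}.

\begin{lemma}\label{lem:jacobian}
Let $f_1,\ldots,f_n$ be basic invariants of $G$, of degrees $d_i$ and orders $m_i$.
Let $e_1,\ldots,e_{n-1}$ be the degrees of $G_p$.
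If $\sum m_i\geq\sum e_j$, then equality holds and
$$
\ah(Z_G)=\min\{d_i/m_i:m_i>0\}.
$$
\end{lemma}

\begin{proof}
The Jacobian of the $f_i$ is, up to a scalar, the product over all reflections of the equations of their hyperplanes.
Its order in $y$ is therefore the number of reflections in $G_p$, namely $\sum e_j-(n-1)$.
On the other hand, expanding the determinant shows that this order is at least $\sum m_i-(n-1)$.
The part of that degree in $y$ is the Jacobian of the forms $x^{d_i-m_i}\ini(f_i)$.
Thus $\sum m_i=\sum e_j$, and these forms are algebraically independent.

It follows that the order of a polynomial in the $f_i$ is the minimum of $\sum c_im_i$ over its monomials $\prod f_i^{c_i}$.
Such a monomial has degree $\sum c_id_i$, which gives the formula.
\end{proof}

\subsection{Reducible groups}
If $V^G\neq0$, then $Z_G$ lies in a hyperplane, and Theorem~C(3) follows.
Part (2) is a consequence of the next proposition, which uses the familiar description of multiplicities by directional derivatives; compare \cite{EI}.

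\begin{proposition}
Let $X_i\subset\P(V_i)$, $i=1,2$, be finite spanning sets, and let $Z=X_1\cup X_2\subset\P(V_1\oplus V_2)$.
Then $\beta(Z)=\beta(X_1)+\beta(X_2)$.
\end{proposition}

\begin{proof}
For a spanning set $X$ and $\delta\geq1$, call a polynomial $F$ \emph{$\delta$-bounded} if $\partial_p^{\delta+1}F=0$ for all $[p]\in X$.
This property passes to homogeneous components, and for a form of degree $d$ it means $\mult_XF\geq d-\delta$.
Hence $\beta(X)$ is the supremum of $\deg F/\delta$ over all $\delta$ and all non-zero $\delta$-bounded $F$.

If $F$ is $\delta$-bounded for $Z$, fixing the other variables shows that its degree in the variables of $V_i$ is at most $\beta(X_i)\delta$.
This gives $\beta(Z)\leq\beta(X_1)+\beta(X_2)$.
Conversely, if $F_i$ is $\delta_i$-bounded for $X_i$, then $F_1^{\delta_2}F_2^{\delta_1}$ is $\delta_1\delta_2$-bounded for $Z$.
\end{proof}

\section{The infinite series and the groups of rank three}

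\begin{proposition}\label{prop:series}
For $G=W(A_n)$ with $n\geq2$ we have $\ah(Z_G)=(n+1)/(n-1)$.
For $G=G(r,q,n)$ with $r\geq2$, $n\geq3$ and $(r,n)\neq(2,3)$ we have $\ah(Z_G)=n/(n-2)$.
\end{proposition}

\begin{proof}
In type $A_n$ the points are the $[e_i-e_j]$ in the space $x_0+\cdots+x_n=0$, and $x_0\cdots x_n$ has order $n-1$ at each of them.
The lower bound is clear for $n=2$.
It follows by induction from \eqref{eq:restriction} with $H=\{x_n=0\}$, since $|Z|/|Z\cap H|=(n+1)/(n-1)<n/(n-2)$.

The configuration of $G(r,q,n)$ consists of the orbit $Z=\{[e_i-\zeta e_j]:i\neq j,\ \zeta^r=1\}$ and, if $q<r$, the coordinate points.
The form $x_1\cdots x_n$ has order at least $n-2$ at all of them.
The hyperplane $\sum x_i=0$ meets $Z$ in a configuration of type $A_{n-1}$, which has $|Z|/r$ points.
Thus \eqref{eq:restriction} gives $\ah(Z_G)\geq\ah(Z)\geq\min\{n/(n-2),r\}=n/(n-2)$.
\end{proof}

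\begin{proposition}\label{prop:rank3}
For $G=W(B_3),G_{23},G_{24},G_{25},G_{26},G_{27}$, the constant $\ah(Z_G)$ equals $5/2$, $3$, $9/2$, $3$, $9/2$, $6$, respectively.
\end{proposition}

\begin{proof}
\emph{Type $B_3$.}
The points are the six double points of the four lines $x\pm y\pm z=0$ and the three coordinate points.
The form $(xyz)^2\prod(x\pm y\pm z)$ has degree $10$ and order $4$ at all nine.
For an irreducible curve of degree $e$, let $M_1$ and $M_2$ be the sums of its multiplicities on the two sets.
Then $6e\geq2M_1+M_2$.
Indeed, this is an equality for the four lines. For any other curve, intersecting with these lines and with a general conic through the coordinate points gives $4e\geq2M_1$ and $2e\geq M_2$.
By additivity, $\ah\geq15/6$.

\emph{The groups $G_{23}$ and $G_{25}$.}
The $15$ points of $Z_{23}$ are the double points of six lines, five on each.
The $12$ points of $Z_{25}$ are the triple points of nine lines, four on each.
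In both cases the union of the lines gives $\ah\leq3$, and \eqref{eq:restriction} gives equality.

\emph{The group $G_{26}$.}
Here $Z_{26}=X\cup Y$, where $X=Z_{25}$ and $Y$ are the double and the quadruple points of the twelve lines of the Hesse arrangement.
Three times these twelve lines plus twice the nine lines above is a curve of degree $54$ with multiplicity $12$ on $X\cup Y$.
By \cite[Lemma~4.3]{HHKMSS}, every non-zero form satisfies $\deg F\geq3\mult_XF+\frac32\mult_YF$.
Hence $\ah=9/2$.

\emph{The groups $G_{24}$ and $G_{27}$.}
The configurations are the orbits of $21$ and $45$ quadruple points of the Klein and Wiman arrangements; see \cite[Section~2]{BDHHSS}.
Each reflecting line contains four of them, so $\ah\geq4$ by \eqref{eq:restriction}.
The group $G_p$ has degrees $2,4$.
So invariants have even order, and their initial forms of degree $2$ are proportional.
The bound $\ah\geq4$ shows that invariants of degree less than $8$ have order $0$, and those of degree less than $16$ have order at most $2$.

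The basic invariants of $G_{27}$ are $f_6,f_{12},f_{30}$, indexed by degree.
After subtracting a multiple of $f_6^2$, the form $f_{12}$ has order $2$.
After subtracting multiples of $f_6^5$ and $f_6^3f_{12}$, the form $f_{30}$ has order at least $4$.
Lemma~\ref{lem:jacobian} gives $\ah=\min\{12/2,30/4\}=6$.

For $G_{24}$, choose basic invariants with $f_4(p)=f_6(p)=1$ and $f_{14}(p)=0$.
The form $f_6^2-f_4^3$ has order $2$, so for a suitable constant $c$ the form
$$
B=f_4f_{14}-cf_6(f_6^2-f_4^3)
$$
of degree $18$ has order at least $4$, and hence exactly $4$.
We have $c\neq0$ because $\ord f_{14}\leq2$.
Thus $B$ is irreducible in $\C[f_4,f_6,f_{14}]$.
Let $F$ be any other homogeneous irreducible element of this ring, up to scalars.
As $V\to V/G$ is finite, the curves of $B$ and $F$ have no common component, and B\'ezout's theorem gives $18\deg F\geq21\cdot4\ord F$.
Since $84/18>18/4$, every invariant has degree at least $9/2$ times its order, with equality for $B$.
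\end{proof}

\section{The Burkhardt and Mitchell configurations}

\subsection{Coordinates and the Waldschmidt constant of \texorpdfstring{$Z_{33}$}{Z33}}
Fix a primitive cube root of unity $\omega$.
In the usual coordinates on $\C^6$ \cite{CS,LT}, the set $Z_{34}$ consists of the $45+81$ points
$$
[e_i-\omega^ae_j]\quad(i<j),\qquad
[\omega^{c_1}:\cdots:\omega^{c_6}]\quad\Bigl(\sum c_i\equiv0\bmod3\Bigr).
$$
The group $G_{34}$ is generated by the reflections of order two with these roots, and its degrees are $6,12,18,24,30,42$.
Take $p=e_5-e_6$.
Its stabilizer is $G_{33}$, of order $51840$ and with degrees $4,6,10,12,18$.
Each of the two groups is transitive on its configuration.
We use the flag
$$
\Pi=\{x_4=x_5=x_6=0\}\ \subset\ L=\{x_5=x_6=0\}\ \subset\ M=\P(p^\perp)=\{x_5=x_6\}\ \subset\ \P^5.
$$
Its members contain $9$, $18$, $45$ and $126$ points of $Z_{34}$.
These are the configurations of $G(3,3,3)$, $G(3,3,4)$, $G_{33}$ and $G_{34}$.

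Put $u=x_5=x_6$ on $M$.
The invariant of degree four of $G_{33}$ is the Burkhardt quartic
\begin{equation}\label{eq:burkhardt}
a_4=u^4-u(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4,
\end{equation}
whose singularities are $45$ ordinary double points, the points of $Z_{33}$ \cite[Chapter~5]{Hunt}.
Hence $\ah(Z_{33})\leq2$.
Proposition~\ref{prop:series} and \eqref{eq:restriction}, applied to $L\subset M$, give $\ah(Z_{33})\geq\min\{2,45/18\}$.
This proves the first half of Theorem~A.

\subsection{A preliminary bound for \texorpdfstring{$Z_{34}$}{Z34}}
In the plane $\Pi$ consider $X_0=Z_{34}\cap\Pi$ and $Y_0=\{[1:\omega^a:\omega^b]\}$.
Each set consists of the nine base points of a pencil of cubics with smooth general member.
Intersecting with a general member, we obtain
\begin{equation}\label{eq:nine}
\deg F\geq3\mult_{X_0}F,\qquad \deg F\geq3\mult_{Y_0}F
\end{equation}
for every non-zero form on $\Pi$.

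\begin{lemma}\label{lem:exponents}
Let $F$ have degree $d$ and multiplicity at least $m$ on $Z_{34}$.
In every monomial of $F$, any three of the six exponents have sum at least $(3m-d)/2$.
In particular, if $d<3m$, then $F$ vanishes on every coordinate $2$-plane of $\P^5$.
\end{lemma}

\begin{proof}
By symmetry we consider the last three exponents $a,b,c$, with sum $k$.
The coefficient of $x_4^ax_5^bx_6^c$ in $F$ is a multiple of the restriction to $\Pi$ of a partial derivative of order $k$.
It has degree $d-k$ and multiplicity at least $m-k$ on $X_0$.
If it is non-zero, then $d-k\geq3(m-k)$ by \eqref{eq:nine}.
\end{proof}

\begin{proposition}\label{prop:94}
We have $\ah(Z_{34})\geq9/4$.
\end{proposition}

\begin{proof}
Let $y_0=(1,1,1,0,0,0)$.
In each of $L$, $M$ and $\P^5$, let $X$ be the set of points of $Z_{34}$ in that space, and let $Y$ be the orbit of $[y_0]$ under the corresponding reflection group.
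We claim that in each of these spaces
\begin{equation}\label{eq:weighted}
\deg F\geq\mult_XF+2\mult_YF.
\end{equation}
The same inequality holds for $X_0,Y_0\subset\Pi$ by \eqref{eq:nine}.
At each step of the flag, the trace of $Y$ on the hyperplane contains the preceding set $Y$.
So by Lemma~\ref{lem:restriction} it is enough to check that $\theta_X+2\theta_Y\leq1$, and this follows from the values
$$
\begin{array}{c|ccc}
&\Pi\subset L&L\subset M&M\subset\P^5\\ \hline
\theta_X&9/18&18/45&45/126\\
\theta_Y&9/36&20/80&30/126
\end{array}
$$

We justify the second row.
In $L$, the set $Y$ has nine points on each of the four coordinate planes.
For the other two entries we count the translates of the hyperplane through $[y_0]$.
There are $30$ points of $Z_{34}$ orthogonal to $y_0$: three points $[e_i-e_j]$ with $i,j\leq3$, nine points $[e_i-\omega^ae_j]$ with $i,j\geq4$, and eighteen points with $\{c_1,c_2,c_3\}=\{0,1,2\}$.
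This gives the last entry.

One of these thirty points is $[p]$ and nine lie in $M$, so twenty belong to the $80$-point set $N=Z_{34}\setminus(M\cup\{[p]\})$.
An element of $G_{33}$ fixing $[e_5-\omega e_6]\in N$ fixes the vector $e_5-\omega e_6$, since it preserves the non-zero inner product with $p$.
It therefore fixes $e_5$ and $e_6$.
By Steinberg's theorem the stabilizer of this point is $G(3,3,4)$, which has order $648$ and index $80$.
Thus $N$ is one $G_{33}$-orbit, and $[v]\mapsto M\cap\P(v^\perp)$ maps it equivariantly onto the set of translates of $L$.
This gives the middle entry and proves \eqref{eq:weighted}.

Next, $[e_1]$ lies in the $G_{34}$-orbit of $[y_0]$.
Indeed, the reflection with root $(1,\ldots,1)$ sends $[e_1]$ to $[-2:1:1:1:1:1]$.
The reflection with root $(\omega,1,1,1,1,\omega^2)$ sends $[y_0]$ to $[-2:\omega^2:\omega^2:1:1:\omega^2]$.
These two images differ by a diagonal element of $G(3,3,6)$.

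Finally, let $F$ be $G_{34}$-invariant of degree $d$ and order $m$.
Averaging Lemma~\ref{lem:exponents} over the triples in $\{2,\ldots,6\}$ shows that $F$ has order at least $\frac56(3m-d)$ at $[e_1]$, and hence on $Y$.
Now \eqref{eq:weighted} gives $d\geq m+\frac53(3m-d)$, that is, $4d\geq9m$.
\end{proof}

\subsection{The invariant of degree forty-two}
Let $a_6$ be the invariant of degree six of $G_{33}$, which is unique up to a scalar.

\begin{lemma}\label{lem:rules}
Let $F$ be a non-zero $G_{34}$-invariant form of degree $d$. Then:
\begin{enumerate}
\item $\ord F\leq4d/9$;
\item if $\ord F>d/3$, then $\ini(F)\notin\C[a_4,a_6]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Proposition~\ref{prop:94}.
In case (2), Lemma~\ref{lem:exponents} shows that $F$ vanishes on the span of $e_4,e_5,e_6$.
This space contains $p$, so $\ini(F)$ vanishes on the span $\Lambda$ of $e_4$ and $e_5+e_6$.
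It remains to show that $a_4$ and $a_6$ are algebraically independent on $\Lambda$.

Consider the invariant $\sum_v\langle y,v\rangle^6$, where $v$ runs over the $G_{33}$-orbit of the vector $(1,\ldots,1)$.
Each point of $Z_{33}\setminus L$ is represented in this orbit by a vector with $u=1$, by the action of $G(3,3,4)$.
Proportional vectors in the orbit differ by a root of unity in $\mathbb Q(\omega)$, hence by a sixth root of unity.
So at $y=e_5+e_6$ each summand is $0$ or $2^6$, and the latter occurs.
Thus $a_6|_\Lambda\neq0$.
An algebraic relation would now make $a_4^3$ and $a_6^2$ proportional on $\Lambda$.
This is impossible, because $a_4|_\Lambda=u(u^3-x_4^3)$ is squarefree.
\end{proof}

\begin{theorem}
The group $G_{34}$ has basic invariants $f_6,f_{12},f_{18},f_{24},f_{30},f_{42}$, indexed by degree, whose orders on $Z_{34}$ are $0,4,6,10,12,18$.
Moreover, $\ah(Z_{34})=42/18=7/3$.
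\end{theorem}

\begin{proof}
We start from any basic invariants and modify them in order of increasing degree, by rescaling and by subtracting polynomials in the preceding ones.
All initial forms lie in the invariant ring $\C[a_4,a_6,a_{10},a_{12},a_{18}]$ of $G_{33}$.
The labels (1) and (2) refer to Lemma~\ref{lem:rules}.

By (1), $f_6$ has order less than $4$, so we may take $\ini(f_6)=1$.
Multiplying by powers of $f_6$ then raises degrees without changing initial forms. We suppress these factors below.

Subtracting a multiple of $1$, we arrange that $\ord f_{12}\geq4$.
By (1) the order is $4$, and we take $\ini(f_{12})=a_4$.

Using $1$ and $f_{12}$, we arrange that $\ord f_{18}\geq6$.
By (1) the order is $6$ or $8$.
In the second case the initial form would be a multiple of $a_4^2$, contrary to (2).
So we take $\ini(f_{18})=a_6$.

Using $1,f_{12},f_{18},f_{12}^2$, we arrange that $\ord f_{24}\geq10$.
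By (1) the order is $10$, and by (2) the form $\ini(f_{24})$ can serve as the generator $a_{10}$.

Using also $f_{12}f_{18}$ and $f_{24}$, we arrange that $\ord f_{30}\geq12$.
By (1) the order is $12$, and by (2) the form $\ini(f_{30})$ can serve as $a_{12}$.

The monomials of degrees $12$ and $14$ in the $a_i$ are the initial forms of
$$
f_{12}^3,\quad f_{18}^2,\quad f_{30},\quad f_{12}^2f_{18},\quad f_{12}f_{24},
$$
all of degree at most $42$.
So we can arrange that $\ord f_{42}\geq16$.
The monomials of degree $16$ are $a_4^4$, $a_4a_6^2$, $a_6a_{10}$ and $a_4a_{12}$.
We remove the last two by subtracting multiples of $f_{18}f_{24}$ and $f_{12}f_{30}$, which have degree $42$.
The remaining term of order $16$ lies in $\C[a_4,a_6]$, so it is zero by (2).
Hence $\ord f_{42}\geq18$.

The six orders have sum at least $4+6+10+12+18$, the sum of the degrees of $G_{33}$.
By Lemma~\ref{lem:jacobian}, $\ord f_{42}=18$ and
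\[
\ah(Z_{34})=\min\left\{\frac{12}4,\frac{18}6,\frac{24}{10},\frac{30}{12},\frac{42}{18}\right\}=\frac73.\qedhere
\]
\end{proof}

The proof of Theorem~A is complete.

\section{The root systems of type \texorpdfstring{$E$}{E}}

\subsection{The invariant quintic and the types \texorpdfstring{$E_6$ and $E_7$}{E6 and E7}}
The degrees of $W(E_6)$ are $2,5,6,8,9,12$, and those of $W(E_7)$ are $2,6,8,10,12,14,18$.
The invariant quintic $f_5$ of $W(E_6)$ and its $36$ triple points are studied in \cite[Chapter~6]{Hunt}.

\begin{proposition}\label{prop:E67}
We have $\ah(Z_{35})=\ah(Z_{36})=5/3$.
\end{proposition}

\begin{proof}
A hyperplane of type $D_5$ contains $20$ of the $36$ points of $Z_{35}$.
A hyperplane $H$ of type $E_6$ contains $36$ of the $63$ points of $Z_{36}$.
The constant for $W(D_5)=G(2,2,5)$ is $5/3$, and both $36/20$ and $63/36$ exceed $5/3$.
Two applications of \eqref{eq:restriction} give the lower bounds.

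Expand $f_5$ at a root $p$.
It is even in $x$, so $f_5=x^4h_1(y)+x^2h_3(y)+h_5(y)$.
The group $G_p=W(A_5)$ has no linear invariant on $p^\perp$.
Hence $h_1=0$ and $\ord f_5\geq3$.

For $E_7$, restrict the invariants of degree $10$ to $H$.
This map is injective, because $H$ has $28$ translates.
By the lists of degrees, the invariants of degree $10$ form a space of dimension four for both groups.
So some $W(E_7)$-invariant $F$ satisfies $F|_H=f_5^2$.
A point of $Z_{36}$ lies on $28\cdot36/63=16$ translates of $H$, and on each of them $F$ has order at least $6$ at that point.
If $\ord F<6$, then $\ini(F)$ is divisible by sixteen distinct linear forms, which is absurd.
Thus $\ah(Z_{36})\leq10/6$.
\end{proof}

\subsection{The deformation of the \texorpdfstring{$E_8$}{E8} singularity}
From now on $G=W(E_8)$.
We use the classical identification of $V/G$ with the base of the semiuniversal deformation of $z^2=x^3+t^5$, in the following form \cite{Brieskorn,Slodowy,KM}.

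\begin{theorem}[Brieskorn, Slodowy]\label{thm:brieskorn}
There are basic invariants $f_2,f_8,f_{12},f_{14},f_{18},f_{20},f_{24},f_{30}$ of $W(E_8)$, indexed by degree, with the following property.
Put
\begin{equation}\label{eq:first}
P=f_2t^3+f_8t^2+f_{14}t+f_{20},\qquad Q=t^5+f_{12}t^3+f_{18}t^2+f_{24}t+f_{30}.
\end{equation}
For every $v\in V$, the singularities of the affine surface $z^2=x^3+P(t)x+Q(t)$, with coefficients evaluated at $v$, are rational double points. Their types are the irreducible components of the system of roots orthogonal to $v$.
\end{theorem}

Choose $p\in V$ with $f_2(p)=1$ at which the other seven invariants vanish.
The surface $z^2=x^3+t^3x+t^5$ has a singularity of type $E_7$.
So $p$ is orthogonal to a subsystem $E_7$, which means that $[p]\in Z_{37}$ and $G_p=W(E_7)$.
Let $\Sigma=\{f_2=1\}\subset V$.
The projection $\Sigma\to\P(V)$ is a local isomorphism at $p$, so the order of a form at $[p]$ is the order of its restriction to $\Sigma$ at $p$.

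Let $A$ be the ring of polynomial functions of a monic cubic $P$ and a monic quintic $Q$ which are unchanged by simultaneous translation of $t$.
Each pair has a unique translate of the shape \eqref{eq:first} with $f_2=1$.
It also has a unique translate of the shape
\begin{equation}\label{eq:second}
P=t^3+b_8t+b_{12},\qquad Q=t^5+b_2t^4+b_6t^3+b_{10}t^2+b_{14}t+b_{18}.
\end{equation}
This gives two sets of free generators:
$$
\C[\Sigma]^G=\C[f_8,f_{12},f_{14},f_{18},f_{20},f_{24},f_{30}]=A=\C[b_2,b_6,b_8,b_{10},b_{12},b_{14},b_{18}].
$$
We give $b_i$ the \emph{weight} $i$.

\begin{proposition}\label{prop:order}
The order at $p$ of a non-zero element of $A$ is the least weight of its monomials in the $b_i$.
\end{proposition}

\begin{proof}
We construct a vector field whose eigenvalues recover both the weight and the order.

\emph{Step 1: a vector field tangent to the discriminant.}
Let $\varphi=x^3+Px+Q$, with $P,Q$ as in \eqref{eq:second}.
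Give $t$ weight $4$ and $x$ weight $6$.
The derivatives $\mu_i=\partial\varphi/\partial b_i$ are the monomials $t^4,t^3,xt,t^2,x,t,1$, and $\mu_i$ has weight $18-i$.
The ideal $(\varphi,\varphi_x,\varphi_t)$ contains
$$
R_1=\varphi_t=P'x+Q',\qquad R_2=3\varphi-x\varphi_x=2Px+3Q,\qquad R_3=3x\varphi_t-P'\varphi_x=3Q'x-PP'.
$$
Their monomials have weights at least $14$, $18$ and $20$, respectively.
Expanding gives
\begin{align*}
6R_2-4tR_1&=-2t^5+\sum_i i\,b_i\mu_i,\\
(75t+6b_2)R_2+(3b_6-35b_8-45t^2)R_1-R_3&=(3+63b_2)t^5+\sum_ic_i\mu_i,
\end{align*}
where the $c_i$ are polynomials in the $b_j$.
For the second identity one only has to compute the coefficient of $t^5$ and check that those of $xt^4$, $xt^3$, $xt^2$ and $t^6$ vanish.
All monomials on its left side have weight at least $20$, so all monomials of $c_i$ have weight at least $i+2$.

Near $b=0$ define
$$
\xi=\sum_i\Bigl(i\,b_i+\frac{2c_i}{3+63b_2}\Bigr)\frac{\partial}{\partial b_i}.
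$$
This field multiplies a monomial of weight $k$ by $k$, up to terms of greater weight.
By the two identities, $\xi\varphi\in(\varphi,\varphi_x,\varphi_t)$.
Hence some holomorphic field $\xi+g_1\partial_x+g_2\partial_t$ sends $\varphi$ to a multiple of $\varphi$.
Its local flow covers that of $\xi$ and preserves $\varphi$ up to a unit.
It therefore carries singular points of the curves $\{\varphi=0,\ b=\text{const}\}$ to singular points.
So $\xi$ is tangent to the locus $\Delta$ of parameters of singular curves.
By Theorem~\ref{thm:brieskorn}, $\Delta$ is the image of the reflecting hyperplanes under $b\colon\Sigma\to\C^7$.

\emph{Step 2: lifting to $\Sigma$.}
Near $p$ the map $b$ is the quotient by $G_p$, and we lift $\xi$ by the standard argument; compare \cite{Arnold}.
Off the reflecting hyperplanes, $b$ is a local isomorphism.
At a point on exactly one of them it has the form $(s,s')\mapsto(s^2,s')$, and fields tangent to the branch locus lift holomorphically.
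The remaining points have codimension at least two.
By Hartogs' theorem, $\xi$ lifts to a holomorphic $G_p$-invariant field near $p$.

The action of $G_p$ on $T_p\Sigma=p^\perp$ is irreducible and non-trivial.
So the lift vanishes at $p$, and by Schur's lemma its linear part is a scalar $\lambda$.
It thus multiplies a germ of order $k$ by $\lambda k$, up to terms of greater order.

\emph{Step 3: comparison of the filtrations.}
Let $\mathcal O=\C\{b\}$ be the ring of $G_p$-invariant germs at $p$, with maximal ideal $\mathfrak m$.
It is filtered by weight and by order, and $\xi$ acts on the $k$-th graded pieces by $k$ and by $\lambda k$, respectively.
Projection to $p^\perp$ identifies $\mathcal O$ with the ring of convergent series in the basic invariants of $W(E_7)$.
Their degrees are exactly the weights of the $b_i$, with sum $70$.
Computing the trace of $\xi$ on $\mathfrak m/\mathfrak m^2$ in both ways gives $70=70\lambda$, so $\lambda=1$.

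Consider the ideal of germs of weight at least $k$ and the ideal of germs of order at least $k$.
Both contain $\mathfrak m^k$.
The image of either one in $\mathcal O/\mathfrak m^k$ is the sum of the generalized eigenspaces of $\xi$ with eigenvalues at least $k$.
So the two ideals coincide.
\end{proof}

\subsection{The Waldschmidt constant in type \texorpdfstring{$E_8$}{E8}}

\begin{theorem}\label{thm:E8}
We have $\ah(Z_{37})=11/6$.
This value is attained by the invariant
$$
B_{44}=f_8^2f_{14}^2-4f_2f_{14}^3-4f_8^3f_{20}+18f_2f_8f_{14}f_{20}-27f_2^2f_{20}^2,
$$
which has degree $44$ and order $24$ at each of the $120$ points.
\end{theorem}

\begin{proof}
The form $B_{44}$ is the discriminant of $P$.
Its restriction to $\Sigma$ is $-4b_8^3-27b_{12}^2$, which has order $24$ by Proposition~\ref{prop:order}.

For the lower bound, let $F$ be a non-zero invariant of degree $d$ and order $m$. Both numbers are even.
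Regard the elements of $A$ as polynomials in the zeros $r_1,r_2,r_3$ of $P$ and $s_1,\ldots,s_5$ of $Q$, and grade $A$ by the total degree in these eight variables.
The following generators are homogeneous of degree $j$ for this grading:
$$
\begin{array}{c|cc}
&\text{coefficient of $P$}&\text{coefficient of $Q$}\\ \hline
\text{shape }\eqref{eq:first}&f_{6j+2}&f_{6j}\\
\text{shape }\eqref{eq:second}&b_{4j}&b_{4j-2}
\end{array}
$$
Let $h$ be a non-zero homogeneous component of $F|_\Sigma$, of degree $w$.
In either set of generators, the monomials of $h$ are among those of $F|_\Sigma$.

A monomial of $h$ in the $f_i$ with $k$ factors from $P$ has degree $6w+2k$ as a form on $V$.
Thus $k\leq K:=(d-6w)/2$.
The translation leading to \eqref{eq:first} depends only on $Q$.
So each factor from $P$ has degree at most one in each $r_i$, and the factors from $Q$ do not involve the $r_i$.
Hence $h$ has degree at most $K$ in each $r_i$.

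A monomial of $h$ in the $b_i$ with $l$ factors from $Q$ has weight $4w-2l$.
By Proposition~\ref{prop:order}, $l\leq L:=(4w-m)/2$. In particular $m\leq4w$.
The translation leading to \eqref{eq:second} depends only on $P$, so in the same way $h$ has degree at most $L$ in each $s_j$.

The polynomials satisfying these degree bounds form the $\mathfrak{sl}_2$-module
$$
(\operatorname{Sym}^K\C^2)^{\otimes3}\otimes(\operatorname{Sym}^L\C^2)^{\otimes5}.
$$
Its lowering operator is $\sum\partial/\partial r_i+\sum\partial/\partial s_j$, and the Cartan element acts in degree $w$ by $2w-3K-5L$.
Being translation invariant, $h$ is killed by the lowering operator.
In a finite-dimensional module such an eigenvector has non-positive eigenvalue.
Therefore
$$
2w\leq3K+5L=w+\frac{3d-5m}2.
$$
It follows that $m\leq4w\leq6d-10m$, that is, $6d\geq11m$.
\end{proof}

Proposition~\ref{prop:E67} and Theorem~\ref{thm:E8} give Theorem~B.
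By the Shephard--Todd classification, Table~\ref{tab:all} covers every irreducible group of rank at least two, so Theorem~C follows as well.

\section{Resurgences in higher rank}\label{sec:resurgence}

Let $I$ be the ideal of a finite set $Z$.
Its resurgence $\rho(I)$ is the supremum of the ratios $m/r$ with $I^{(m)}\not\subseteq I^r$.
Its asymptotic resurgence $\rh(I)$ is the supremum of the ratios $m/r$ with $I^{(mt)}\not\subseteq I^{rt}$ for all large $t$.
By \cite{BH,GHV},
\begin{equation}\label{eq:rho}
\frac{\alpha(I)}{\ah(Z)}\leq\rh(I)\leq\rho(I)\leq\frac{\reg(I)}{\ah(Z)}.
\end{equation}
We need the following variant of an upper bound from \cite{GHV}.

\begin{lemma}\label{lem:scheme}
If the forms of degree $e$ in $I$ cut out $Z$ as a scheme, then $\rh(I)\leq e/\ah(Z)$.
\end{lemma}

\begin{proof}
Let $J$ be generated by these forms.
There is a constant $c$ with $\reg(J^k)\leq ek+c$ for all $k$ \cite{CHT,Kodiyalam}.
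So $J^k$ agrees with its saturation $I^{(k)}$ in degrees at least $ek+c$.
If $m/r>e/\ah(Z)$, then $m\geq r$, and $\alpha(I^{(mt)})\geq mt\,\ah(Z)\geq ert+c$ for large $t$.
For such $t$ we obtain $I^{(mt)}\subseteq J^{rt}\subseteq I^{rt}$.
\end{proof}

\begin{corollary}
Writing $I_k$ for the ideal of $Z_k$, we have
$$
\rh(I_{33})=\frac32,\qquad \rh(I_{35})=\rh(I_{36})=\frac95,\qquad
\rho(I_{34})=\rh(I_{34})=\frac{15}7,\qquad \rho(I_{37})=\rh(I_{37})=\frac{24}{11}.
$$
\end{corollary}

\begin{proof}
For the first three ideals it suffices, by \eqref{eq:rho} and Lemma~\ref{lem:scheme}, to show that the configuration lies on no quadric and is cut out by cubics as a scheme.

A quadric through $Z_{33}$ would contain the four coordinate planes of $\{x_5=x_6=0\}$, by \eqref{eq:nine}.
It would then contain this hyperplane of $M$, and likewise all its translates, which is impossible.
The partial derivatives of \eqref{eq:burkhardt} cut out the $45$ nodes as a scheme.

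In types $E_6$ and $E_7$, the sum of the simple roots along a path in the Dynkin diagram is a root.
If a quadratic form vanishes on all roots, induction on the length of the path shows that its bilinear form vanishes on all pairs of simple roots. So the form is zero.

Index the coordinates of $\C^7$ by the Fano plane.
Then $Z_{36}$ consists of the coordinate points and of the points with entries $0$ on a line and $\pm1$ on its complement.
Its ideal contains the cubics
$$
x_ix_jx_k,\qquad x_i(x_j^2+x_k^2-x_l^2-x_m^2),
$$
where $\{i,j,k\}$ and $\{i,l,m\}$ are distinct lines.
Take a common zero with at least two non-zero entries, and let $i$ be in its support.
The equations force each line through $i$ to contain exactly one further element of the support, and the three corresponding entries have equal squares.
Varying $i$, we see that the point lies in $Z_{36}$.
At $[e_j]$ the linear terms of these cubics include every $x_i$ with $i\neq j$.
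By transitivity, the cubics in $I_{36}$ cut out $Z_{36}$ as a scheme.
Their restrictions do the same for the hyperplane section $Z_{35}$.

For the last two ideals, represent the points by unit vectors $v_i$, and let $\Gamma_k=(\langle v_i,v_j\rangle^k)$ be the Gram matrix of their $k$-th tensor powers.
In type $E_8$ the inner products for $i\neq j$ are $0$ or $\pm\frac12$, so $\Gamma_3=\frac34\mathrm{Id}+\frac14\Gamma_1$ is positive definite.
For $G_{34}$ use the vectors $(1-\omega)(e_i-\omega^ae_j)/\sqrt6$ and $(\omega^{c_1},\ldots,\omega^{c_6})/\sqrt6$.
The inner products of distinct vectors are $0$ or $\zeta/2$ with $\zeta^6=1$, so $\Gamma_4=\frac34\mathrm{Id}+\frac14\overline{\Gamma_2}$ is positive definite.
Thus $Z_{37}$ imposes independent conditions on the $120$-dimensional space of cubics, and $Z_{34}$ on the $126$-dimensional space of quartics.
Consequently $\alpha(I_{37})=\reg(I_{37})=4$ and $\alpha(I_{34})=\reg(I_{34})=5$, and all terms in \eqref{eq:rho} are equal.
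\end{proof}

\end{document}
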